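\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

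\title[Bubbles of arbitrary shape]{Complex rotation numbers: bubbles of arbitrary shape and the threshold for their intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary values of the complex rotation number of an analytic circle diffeomorphism trace loops, called bubbles, that are attached to the rational points. N.~Goncharuk proved that the bubble at $0$ can meet itself, or any one other bubble.

We show that any finite number of bubbles can simultaneously follow arbitrary paths, with any accuracy, and cross transversally at prescribed points with prescribed multiplicities, while all other bubbles stay small. This describes all Hausdorff limits of bubbles. We also find the optimal bound for the size of a bubble in terms of distortion, and the exact amount of distortion above which two given bubbles can intersect.
\end{abstract}
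\maketitle

\section{Introduction}

\subsection{Arnold's construction}
All circle diffeomorphisms in this paper preserve orientation, and ``smooth'' means $C^\infty$. A lift of $f\colon\bbR/\bbZ\to\bbR/\bbZ$ to the line is denoted by the corresponding capital letter. Thus we have rotation numbers $\rot f\in\bbR/\bbZ$ and $\rot F\in\bbR$. Fractions $p/q$ are irreducible, with $q\ge1$, and $\bbH=\{\Im z>0\}$.

Let $f$ be analytic and let $\omega\in\bbH/\bbZ$. The map $f+\omega$ identifies the two boundary circles of the annulus $\{0\le\Im z\le\Im\omega\}\subset\bbC/\bbZ$. The result is a complex torus, first considered by V.~Arnold \cite[Sec.~27]{Arn}. It is isomorphic to $\bbC/(\bbZ+\tau\bbZ)$ by a map that respects the homotopy class of $\bbR/\bbZ$. This determines the \emph{complex rotation number} $\tau=\tau(f+\omega)\in\bbH/\bbZ$, a holomorphic function of $\omega$ \cite{Ris}.

\subsection{Boundary values and bubbles}
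A diffeomorphism is \emph{hyperbolic} if it has cycles and none of them has multiplier $1$. The \emph{distortion} of $f$ is the total variation
$$
D_f=\var\log f'=\int_{\bbR/\bbZ}|f''/f'|\,dx.
$$

\begin{theorem}[X.~Buff, N.~Goncharuk {\cite[Main Theorem and Lemma 4]{BG}}; see also \cite{G12}]\label{th-BG}
The function $\tau(f+\cdot)$ has a continuous extension $\bar\tau(f+\cdot)$ to $\overline\bbH/\bbZ$. Let $\omega$ be real. If $f+\omega$ is not hyperbolic, then $\bar\tau(f+\omega)=\rot(f+\omega)$. If $f+\omega$ is hyperbolic with rotation number $p/q$, then the extension is analytic near $\omega$, and $\bar\tau(f+\omega)\in\bbH/\bbZ$ lies in the closed disc tangent to $\bbR/\bbZ$ at $p/q$ of diameter
\begin{equation}\label{eq-BG}
\Bigl(\pi q^2\sum_c\frac1{|\log\lambda_c|}\Bigr)^{-1}\le\frac{D_f}{2\pi q^2}.
\end{equation}
Here $c$ runs over the cycles of $f+\omega$, and $\lambda_c$ are their multipliers.
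\end{theorem}

Discs in the cylinder are understood as projections of discs in $\overline\bbH$. Distances are Euclidean.

\begin{definition*}
For $r\in\bbQ/\bbZ$, let $I_r$ be the closed arc $\{\omega\in\bbR/\bbZ\mid\rot(f+\omega)=r\}$. The \emph{$r$-bubble} of $f$ is the curve $B_r(f)=\{\bar\tau(f+\omega)\mid\omega\in I_r\}$. It starts and ends at $r$.
\end{definition*}

\subsection{Shapes of bubbles and Main Theorem}
The following two questions go back to \cite{BG}.

\begin{question}\label{q-int}
Which intersections of bubbles are possible?
\end{question}

The Main Theorem of Goncharuk's paper \cite{G18} provides a diffeomorphism whose $0$-bubble meets itself and, for each $p/q$, a diffeomorphism whose $0$-bubble meets its $p/q$-bubble. It is remarked there that the common point may be prescribed. The proof uses the Herman--Yoccoz theorem to put two given conjugacy classes into one family $f+\omega$. So it controls two values of $\omega$, and it leaves open whether the intersection is transversal.

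\begin{question}\label{q-shape}
Which shapes can bubbles have?
\end{question}

For a M\"obius map the only nontrivial bubble is a vertical segment, and \cite{G18} gives first order approximations for perturbations of such maps. Later work concerns small bubbles of a fixed family. They are approximately self-similar near rational points \cite{G19}, and are much smaller than $q^{-2}$ near irrational points of bounded type \cite{GG}. We know of no earlier result that realizes a prescribed shape.

Our main result addresses both questions.

\begin{maintheorem}
Let $R\subset\bbQ/\bbZ$ be finite. For each $r\in R$, let $\Gamma_r\colon[0,1]\to\overline\bbH/\bbZ$ be a continuous path with $\Gamma_r(0)=r$. Let $(r_j,w_j)$, $1\le j\le n$, be a list, possibly empty or with repetitions, where $r_j\in R$ and $w_j\in\bbH/\bbZ$ lies on $\Gamma_{r_j}$. Then for each $\eps>0$ there is a circle diffeomorphism $f$ such that $F-\id$ is a trigonometric polynomial and the following holds.
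\begin{enumerate}
\item For $r\in R$, the $r$-bubble runs along $\Gamma_r$ and back:
$$
\dist\bigl(\bar\tau(f+\omega),\Gamma_r(\beta_r(\omega))\bigr)<\eps\quad\text{for all }\omega\in I_r,
$$
where $\beta_r$ is a continuous function on $I_r$ that goes monotonically from $0$ to $1$ and then monotonically from $1$ to $0$.
\item For every $r\notin R$, the $r$-bubble lies in the $\eps$-neighborhood of $r$.
\item There are distinct $\omega_j\in I_{r_j}$ with $\bar\tau(f+\omega_j)=w_j$. The derivatives of $\bar\tau(f+\cdot)$ at the points $\omega_j$ are nonzero and pairwise non-parallel.
\end{enumerate}
\end{maintheorem}

Taking all $w_j$ equal, we get an answer to Question~\ref{q-int} that contains both parts of the Main Theorem of \cite{G18}.

\begin{corollary}
For any finite $R\subset\bbQ/\bbZ$, any $w\in\bbH/\bbZ$ and any $m$, there is an analytic $f$ such that each bubble $B_r(f)$, $r\in R$, has $m$ regular branches through $w$, and all these branches are pairwise transversal.
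\end{corollary}

Up to taking the closure, Question~\ref{q-shape} gets a complete answer.

\begin{corollary}
Let $K_r\subset\overline\bbH/\bbZ$, $r\in\bbQ/\bbZ$, be nonempty compact sets. The following are equivalent.
\begin{enumerate}
\item There are analytic diffeomorphisms $f_k$ such that $B_r(f_k)\to K_r$ in the Hausdorff metric, uniformly in $r$.
\item Each $K_r$ is connected and contains $r$, and for each $\eps>0$ only finitely many $K_r$ have diameter greater than $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{th-BG}, the bubbles of any $f$ satisfy (2), and this condition passes to uniform limits. Conversely, let $R$ be the set of $r$ for which $K_r$ has diameter greater than $\eps$. The $\eps$-neighborhood of $K_r$ in $\overline\bbH/\bbZ$ is path connected. So it contains a path $\Gamma_r$ that starts at $r$ and visits a finite $\eps$-net of $K_r$. The Main Theorem gives $f$ such that every $B_r(f)$ is $2\eps$-close to $K_r$.
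\end{proof}

\begin{remark*}
One cannot replace the trip along $\Gamma_r$ and back by an arbitrary parametrized loop. If one bubble winds twice clockwise around a point and all the others are small, then the argument principle gives this point $-1$ preimages under $\tau(f+\cdot)$.
\end{remark*}

\subsection{Bubbles and distortion}

\begin{question}
How much distortion does it take for two bubbles to intersect?
\end{question}

It follows from \eqref{eq-BG} that distinct bubbles are disjoint if $D_f<2\pi$, see \cite{G18}. The examples in \cite{G18} of two bubbles that meet come with no bound on $D_f$. We show that the optimal constant is $8\pi$. For $r=p/q$, let $\mathcal D_r(D)$ be the closed disc of diameter $D/(8\pi q^2)$ tangent to $\bbR/\bbZ$ at $r$. For $D=8\pi$ these are the Ford discs.

\begin{theorem}\label{th-sharp}
\leavevmode
\begin{enumerate}
\item For each analytic $f$ and each $r$, we have $B_r(f)\subset\mathcal D_r(D_f)$.
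\item For any $D,\eps>0$ there is an analytic $f$ with $D_f<D$ such that, for all $r$ at once, $B_r(f)$ is $\eps$-close to the whole disc $\mathcal D_r(D)$ in the Hausdorff metric.
\item Let $r\ne r'$ in $\bbQ/\bbZ$ have denominators $q,q'$, and put $D_*=8\pi qq'\dist(r,r')$. If $D_f<D_*$, then $B_r(f)\cap B_{r'}(f)=\varnothing$. For each $D>D_*$ there is an analytic $f$ with $D_f<D$ for which these two bubbles have a transversal intersection.
\item For each $r$ and each $D>0$ there is an analytic $f$ with $D_f<D$ whose $r$-bubble has a transversal self-intersection.
\end{enumerate}
\end{theorem}

Part (1) is a short consequence of the left-hand side of \eqref{eq-BG}. The main point is that it cannot be improved.

\subsection{Idea of the construction}
We start with a map that has two cycles, both with multipliers close to $1$, and modify it in a tiny neighborhood of one point of each cycle. At the distance $e^{-Ns}$ from such a point, where $N$ is large, the slope of the new map is a prescribed function of $s$. If the parameter is shifted by $e^{-Ns}$, the periodic point moves to this scale and acquires the prescribed multiplier. This controls one real coordinate of $\bar\tau$. The other one is controlled by a difference of order $1/N$ between the slopes on the left and on the right, which accumulates over about $N$ iterates to a prescribed twist of the torus.

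\section{Main Lemmas}

\subsection{An approximate formula for $\bar\tau$}\label{sec-S}
Let $f$ be analytic and hyperbolic. We use the description of $\bar\tau(f)$ that is due to X.~Buff and is based on an idea of E.~Risler, see \cite{G12,BG} and \cite[Sec.~5]{G18}. There is a loop $\gamma$, as close to $\bbR/\bbZ$ as we wish, that goes under the attracting and over the repelling periodic points and lies below $f(\gamma)$. Gluing the annulus between $\gamma$ and $f(\gamma)$ by $f$, we get a torus $\mathcal E(f)$, and its modulus equals $\bar\tau(f)$. The uniformizing map of $\mathcal E(f)$ lifts to a univalent map $H$ with
\begin{equation}\label{eq-H}
H(z+1)=H(z)+1,\qquad H(F(z))=H(z)+\tau(F).
\end{equation}
This defines a representative $\tau(F)\in\bbH$ of $\bar\tau(f)$. In analytic families, $\tau(F)$ and the normalized $H$ are analytic in the parameters \cite[Ch.~2, Proposition 2]{Ris}.

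For $r=p/q$ put $M_r(\tau)=1/(p-q\tau)$. This is an automorphism of $\bbH$, and
\begin{equation}\label{eq-M}
|\tau-r|=\frac1{q|M_r(\tau)|},\qquad \Im M_r(\tau)=\frac{\Im\tau}{q|\tau-r|^2}.
\end{equation}
If $\rot F=r$, we write $\sigma(F)=M_r(\tau(F))$.

Now let $f$ be a hyperbolic diffeomorphism that is only smooth, with $\rot F=p/q$. Let $x_j$, $j\in\bbZ$, be the fixed points of $G=F^q-p$ in increasing order, with $x_{j+k}=x_j+1$. Let $\lambda_j$ be their multipliers. Let $\varphi_j\colon(x_{j-1},x_{j+1})\to\bbR$ be the increasing linearizing coordinates, $\varphi_j\circ G=\lambda_j\varphi_j$. The \emph{time function} of $x_j$ is
$$
\theta_j=\frac{\log|\varphi_j|}{\log\lambda_j},\qquad \theta_j\circ G=\theta_j+1.
$$
It is defined on both sides of $x_j$, up to one additive constant. We require that $\theta_{j+k}(x+1)=\theta_j(x)$. The difference $\theta_{j+1}-\theta_j$ is a $G$-invariant function on $(x_j,x_{j+1})$. Let $c_j$ be its minimum and $d_j$ its oscillation. Put
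$$
h_j=\frac{\pi}{|\log\lambda_j|},\qquad S(F)=\sum_{j=1}^k(c_j+ih_j),\qquad \Delta(F)=\sum_{j=1}^kd_j.
$$
These sums do not depend on the additive constants.

Both $S$ and $\Delta$ are continuous in the $C^2$ topology on the open set of hyperbolic diffeomorphisms. Indeed, near an attractor one may take $\varphi_j=\lim_{m\to\infty}\lambda_j^{-m}(G^m-x_j)$, and the convergence is uniform over a $C^2$-neighborhood of $G$. The functional equation extends the continuity to compact subsets of the basin. For repellors, use $G^{-1}$.

\begin{lemma}\label{lem-glue}
Let $f$ be analytic and hyperbolic, with $D_f\le D$ and $\Delta(F)\le1/D$. Then
$$
|\sigma(F)-S(F)|\le3e^{2D}\Delta(F).
$$
\end{lemma}

\subsection{Surgery}
Fix $\delta\in(0,1)$. A \emph{profile} is a smooth map $Z=X+iY\colon\bbR\to\bbH$ that equals $i\pi/\delta$ on $(-\infty,1]$ and is constant on $[2,\infty)$. We put $Z(\infty)=Z(2)$ and $V(Z)=\var(\pi/Y)$.

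A \emph{marked pair} for a smooth diffeomorphism $f_0$ is a pair of points $(a,b)$ such that $f_0$ is affine with slope $e^{-\delta}$ near $a$ and affine with slope $e^\delta$ near $b$. Suppose that finitely many disjoint marked pairs are chosen. A cycle of $f_0+\omega$ is \emph{simple} if it contains exactly one marked point and $f_0$ is a translation near each of its other points. A parameter $\omega^*$ is \emph{adapted} to $(a,b)$ if $f_0+\omega^*$ has exactly two cycles, they are simple, and they pass through $a$ and $b$.

Let $\omega^*$ be adapted to $(a,b)$, with $\rot(F_0+\omega^*)=p/q$. If $f=f_0$ outside a small enough neighborhood of the marked points, then for $x$ near $a$ and small $t$,
\begin{equation}\label{eq-return}
(F+\omega^*+t/q)^q(x)-p=a+F(x)-F_0(a)+t.
\end{equation}
The same holds with $b$ in place of $a$. Put
$$
s_N(t)=-\tfrac1N\log|t|,\qquad s_N(0)=\infty.
$$

\begin{lemma}\label{lem-surgery}
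Let $f_0$ be a smooth diffeomorphism with disjoint marked pairs $(a_k,b_k)$, and let $Z_k$ be profiles. For large $N$ there are smooth diffeomorphisms $f_N$ with the following properties as $N\to\infty$.
\begin{enumerate}
\item[(a)] $f_N=f_0$ outside the $e^{1-N}$-neighborhood $U_N$ of the marked points. We have $f_N'<1$ on the components of $U_N$ around the points $a_k$, and $f_N'>1$ on those around the points $b_k$.
\item[(b)] $D_{f_N}\le D_{f_0}+4\sum_kV(Z_k)+o(1)$.
\item[(c)] Let $\omega^*$ be adapted to $(a_k,b_k)$, with $\rot(F_0+\omega^*)=p/q$. For $|t|\le1/N$, the map $F_N+\omega^*+t/q$ is hyperbolic with rotation number $p/q$. It has two cycles, and they are $o(1)$-close to those of $f_0+\omega^*$. Uniformly in $t$,
\begin{align*}
S(F_N+\omega^*+t/q)&=\Re S(F_0+\omega^*)+2qZ_k(s_N(t))+o(1),\\
\Delta(F_N+\omega^*+t/q)&=\Delta(F_0+\omega^*)+o(1).
\end{align*}
\end{enumerate}
If the profiles depend smoothly on a point of a closed polydisc, then so does $f_N$, and all assertions hold uniformly over the polydisc.
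\end{lemma}

\subsection{Initial maps}
Let $\mathcal R_Q$ be the set of fractions in $[0,1)$ with denominators at most $Q$.

\begin{lemma}\label{lem-base}
There is an absolute constant $C_0$ such that the following holds for any $\delta\in(0,1)$, $Q\ge1$ and $\kappa>0$.

\textup{(A)} There is a smooth $f_0$ with $D_{f_0}\le C_0\delta$ and with one marked pair, such that for each $r\in\mathcal R_Q$ some adapted parameter $\omega_r^*$ satisfies $\rot(F_0+\omega_r^*)=r$ and $\Delta(F_0+\omega_r^*)=0$.

\textup{(B)} There are a smooth $f_0$ with $D_{f_0}\le C_0+1$, disjoint marked pairs $(a_r,b_r)$ and parameters $\omega_r^*$, $r\in\mathcal R_Q$, such that:
\begin{enumerate}
\item[(i)] $\omega^*_r$ is adapted to $(a_r,b_r)$, $\rot(F_0+\omega_r^*)=r$, and $\Delta(F_0+\omega^*_r)<\kappa$;
\item[(ii)] for any $\omega$, any cycle of $f_0+\omega$ of period at most $Q$ has multiplier in $(e^{-2\delta},e^{2\delta})$, and it is simple if it contains a marked point;
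\item[(iii)] if $a_r$ and $b_{r'}$ are both periodic for $f_0+\omega$ with period at most $Q$, then $r=r'$ and $\omega=\omega_r^*\bmod1$.
\end{enumerate}
\end{lemma}

A surgery on the map from (A) moves all bubbles with denominators at most $Q$ together. The map from (B) lets us move them one by one.

\subsection{Transversality}

\begin{lemma}\label{lem-trans}
Let $f$ be analytic. Suppose that each of the maps $f+\omega_1,\dots,f+\omega_n$ is hyperbolic and has an attracting periodic point that is not periodic for the others. Then there are real trigonometric polynomials $g$, arbitrarily small in $C^2$, such that $\tau(F+g+\omega_j)=\tau(F+\omega_j)$ for all $j$, and the derivatives of $\tau(F+g+\cdot)$ at the points $\omega_j$ are nonzero and pairwise non-parallel.
\end{lemma}

\section{Proofs of the theorems modulo Lemmas \ref{lem-glue}--\ref{lem-trans}}

\subsection{Proof of the Main Theorem}
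Represent each $r\in R$ by a fraction $p/q\in[0,1)$. Lift $\Gamma_r$ to a path in $\overline\bbH$ that starts at $p/q$, and lift the points $w_j$ to the corresponding paths. Below, $q$ always stands for the denominator of the fraction under consideration. We may assume that $\eps<1$. Put $\delta=\eps/4$.

\subsubsection*{Step 1. Target paths and constants}
By \eqref{eq-M},
\begin{equation}\label{eq-high}
|M_r^{-1}(\sigma)-r|\le\delta/\pi\quad\text{whenever }\Im\sigma\ge\pi/\delta.
\end{equation}
Let $\beta(s)=\min(1,\max(0,2s-3))$. Approximating $\Gamma_r$ by a smooth path in $\bbH$ and applying $M_r$, we find smooth maps $\Sigma_r\colon[3/2,\infty)\to\bbH$ and distinct $s_1,\dots,s_n\in(3/2,2)$ such that $\Sigma_r$ is constant near $3/2$ and on $[2,\infty)$, and
$$
\Im\Sigma_r(3/2)=\frac{2q\pi}\delta,\qquad |M_r^{-1}(\Sigma_r(s))-\Gamma_r(\beta(s))|<\frac\eps2,\qquad \Sigma_{r_j}(s_j)=M_{r_j}(w_j).
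$$
Choose $\varrho\in(0,1)$ so small that for all $r\in R$ and all $s$,
\begin{equation}\label{eq-rho}
|\sigma-\Sigma_r(s)|\le2\varrho\quad\Longrightarrow\quad\sigma\in\bbH\ \text{ and }\ |M_r^{-1}(\sigma)-\Gamma_r(\beta(s))|<\eps.
\end{equation}
Take smooth functions $0\le\chi_j\le1$ with disjoint supports in $(3/2,2)$ and with $\chi_j(s_j)=1$. For $z$ in the polydisc $\mathcal P=\{z\in\bbC^n\mid|z_j|\le\varrho\}$, put
$$
\Sigma_{r,z}=\Sigma_r+\sum_{j\colon r_j=r}z_j\chi_j.
$$
Define
$$
D=C_0+2+4\max_{z\in\mathcal P}\sum_{r\in R}\var\frac{2q\pi}{\Im\Sigma_{r,z}},\qquad \kappa=\min\Bigl(\frac1D,\frac{\varrho e^{-2D}}6\Bigr).
$$
Choose $Q$ such that $R\subset\mathcal R_Q$ and $D/(2\pi Q^2)<\eps$. Let $f_0$ be given by Lemma~\ref{lem-base}(B) for these $\delta,Q,\kappa$, and put $S_r=S(F_0+\omega_r^*)$.

We have $\Im S_r=2q\pi/\delta=\Im\Sigma_r(3/2)$. So we can extend $\Sigma_r$, and with it $\Sigma_{r,z}$, smoothly to $\bbR$ in such a way that it equals $S_r$ for $s\le1$ and moves horizontally for $1\le s\le3/2$. We have no control over the length of this horizontal piece, but none is needed: it does not change the variations that define $D$, and \eqref{eq-rho} holds on it by \eqref{eq-high}.

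\subsubsection*{Step 2. A smooth model}
Apply Lemma~\ref{lem-surgery} to the pairs $(a_r,b_r)$, $r\in R$, and the profiles $(\Sigma_{r,z}-\Re S_r)/(2q)$. We get diffeomorphisms $f_{N,z}$. Let
$$
W_r=\{\omega_r^*+t/q\mid|t|\le1/N\}.
$$
By (ii), $a_r$ is not periodic for $f_0+\omega^*_{r'}$ if $r'\neq r$. Let $J_r$ be a closed arc around $a_r$ with no periodic points of these maps. We claim that for large $N$ and all $z\in\mathcal P$, the map $f=f_{N,z}$ has the following properties.
\begin{enumerate}
\item[(P1)] $D_f<D$.
\item[(P2)] For $r\in R$ and $\omega=\omega_r^*+t/q\in W_r$, the map $F+\omega$ is hyperbolic with rotation number $r$, $\Delta(F+\omega)<\kappa$, and $|S(F+\omega)-\Sigma_{r,z}(s_N(t))|<\varrho/2$.
\item[(P3)] For $r\in R$ and $\omega\in W_r$, the map $f+\omega$ has an attracting periodic point in the interior of $J_r$, and no periodic points in $J_{r'}$ for $r'\ne r$.
\item[(P4)] If $f+\omega$ has two cycles of period at most $Q$, with multipliers $\le e^{-2\delta}$ and $\ge e^{2\delta}$, then $\omega$ lies modulo $1$ in the interior of some $W_r$, $r\in R$.
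\end{enumerate}
The first three follow directly from Lemma~\ref{lem-surgery}.

Suppose that (P4) fails for a sequence $N\to\infty$, with parameters $z_N$ and $\omega_N$. By (ii), both cycles meet $U_N$. Note that $|F_{N,z}-F_0|=O(e^{-N})$, since these increasing maps agree outside $U_N$. Passing to a subsequence, we may assume that $\omega_N$ tends to some $\omega$ and that the two cycles tend to cycles of $f_0+\omega$. The limit cycles contain marked points, so they are simple. Hence for large $N$ each of our two cycles has exactly one point in $U_N$, and its multiplier is the derivative at this point. By Lemma~\ref{lem-surgery}(a), the limit of the attracting cycles contains some $a_r$, and the limit of the repelling cycles contains some $b_{r'}$, with $r,r'\in R$. By (iii), we may write $\omega_N=\omega_r^*+t_N/q$ with $t_N\to0$. The return map \eqref{eq-return} has a fixed point within $e^{1-N}$ of $a_r$, so $t_N=O(e^{-N})$. Thus $\omega_N$ is interior to $W_r$, a contradiction.

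Fix $N$ for which the claim holds.

\subsubsection*{Step 3. An analytic map}
Properties (P1)--(P4) are open conditions on $(f,z)$ in the $C^2$ topology. For (P4), this holds because the existence of two such cycles is a closed condition on $(f,\omega)$. Let $F_z-\id$ be the Fej\'er mean of $F_{N,z}-\id$ of a large order that does not depend on $z$. Since $\mathcal P$ is compact, all $f_z$ are diffeomorphisms that satisfy (P1)--(P4). They depend continuously on $z$.

By Lemma~\ref{lem-glue}, each analytic map with properties (P1) and (P2) satisfies
\begin{equation}\label{eq-track}
|\sigma(F+\omega_r^*+t/q)-\Sigma_{r,z}(s_N(t))|<\varrho\quad\text{for }r\in R,\ |t|\le1/N.
\end{equation}
Let $\omega_j\in W_{r_j}$ correspond to $t=e^{-Ns_j}$. Since $\Sigma_{r_j,z}(s_j)=M_{r_j}(w_j)+z_j$, the continuous map
$$
z\mapsto\bigl(z_j+M_{r_j}(w_j)-\sigma(F_z+\omega_j)\bigr)_{j=1}^n
$$
takes $\mathcal P$ to itself. By the Brouwer theorem it has a fixed point $z$. For this $z$ we have $\tau(F_z+\omega_j)=w_j$ for all $j$.

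The iterates of $F_z+\omega$ strictly increase with $\omega$. So two distinct parameters from the same $W_r$ give maps without common periodic points. Together with (P3), this shows that Lemma~\ref{lem-trans} applies to $f_z$. It yields a map $f=f_z+g$ that satisfies assertion (3) of the Main Theorem and still has properties (P1)--(P4).

\subsubsection*{Step 4. The bubbles of $f$}
Let $r$ be any rational number, and let $\omega\in I_r$ lie outside all $W_{r'}$, $r'\in R$. Then $\bar\tau(f+\omega)$ is $\eps$-close to $r$. Indeed, if $f+\omega$ is not hyperbolic, then $\bar\tau(f+\omega)=r$. If $q>Q$, we use (P1) and the right-hand side of \eqref{eq-BG}. In the remaining case $f+\omega$ has an attracting and a repelling cycle. By (P4), one of them has $|\log\lambda|<2\delta$, so the left-hand side of \eqref{eq-BG} is less than $2\delta/\pi<\eps$. In particular, assertion (2) holds.

For $r\in R$, put $\beta_r=\beta(s_N(t))$ on $W_r$ and $\beta_r=0$ on $I_r\setminus W_r$. This function is continuous because $s_N(\pm1/N)<1$, and it has the required monotonicity. On $W_r$, the estimate in assertion (1) follows from \eqref{eq-track} and \eqref{eq-rho}. On $I_r\setminus W_r$ it was just proved. \qed

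\subsection{Proof of Theorem \ref{th-sharp}}

\subsubsection*{Upper bounds}
Take an attracting and a repelling cycle of $f+\omega$, with multipliers $\lambda_-$ and $\lambda_+$. Their points alternate on the circle and cut it into $2q$ arcs. On each arc, the variation of $\log f'$ is at least its value at the repelling end minus its value at the attracting end. Summing over the arcs, we get
\begin{equation}\label{eq-mult}
2\bigl(|\log\lambda_-|+|\log\lambda_+|\bigr)\le D_f.
\end{equation}
Hence $1/|\log\lambda_-|+1/|\log\lambda_+|\ge8/D_f$, and \eqref{eq-BG} gives part (1).

Consider two discs in $\overline\bbH$ of diameters $d,d'$ tangent to $\bbR$ at $x\ne x'$. They are disjoint if $dd'<(x-x')^2$, and their boundaries cross transversally if $dd'>(x-x')^2$. So $\mathcal D_r(D)$ and $\mathcal D_{r'}(D)$ are disjoint for $D<D_*$, and their boundary circles cross for $D>D_*$. This proves the first claim of part (3).

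\subsubsection*{Construction}
Take $f_0$ from Lemma~\ref{lem-base}(A), put $S_r=S(F_0+\omega_r^*)$, and let $Z$ be a profile with
\begin{equation}\label{eq-budget}
C_0\delta+4V(Z)<D.
\end{equation}
Fix $\varrho>0$. Apply Lemma~\ref{lem-surgery} with large $N$, and let $f$ be an analytic map that is sufficiently $C^2$-close to $f_N$. Then $D_f<D$, and by Lemma~\ref{lem-glue},
\begin{equation}\label{eq-all}
|\sigma(F+\omega_r^*+t/q)-\Re S_r-2qZ(s_N(t))|<\varrho\quad\text{for all }r\in\mathcal R_Q,\ |t|\le1/N.
\end{equation}

By \eqref{eq-M}, $M_r$ takes the interior of the lifted disc $\mathcal D_r(D)$ to the half-plane $\{\Im\sigma>8\pi q/D\}$. Suppose that we are given fractions $r_k=p_k/q_k\in\mathcal R_Q$, $1\le k\le m$, and horizontal segments or points $L_k$ in the corresponding half-planes. The heights $y_k=\Im L_k/(2q_k)$ exceed $4\pi/D$. Order them so that $y_1\ge\dots\ge y_m$, and choose $\delta$ with $\pi/\delta>y_1$ and $C_0\delta+4\pi/y_m<D$. Let $Z$ be a profile that runs through the sets $(L_k-\Re S_{r_k})/(2q_k)$ during disjoint closed time intervals, with $Y$ non-increasing and $Y(2)=y_m$. Then $V(Z)<\pi/y_m$, so \eqref{eq-budget} holds. By \eqref{eq-all}, an arc of the $r_k$-bubble follows $M_{r_k}^{-1}(L_k)$ as closely as we wish.

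\subsubsection*{Part (2)}
Choose $Q$ with $D/(8\pi Q^2)<\eps$. For each $r\in\mathcal R_Q$ take a finite $\eps/2$-net of $\mathcal D_r(D)$ that consists of interior points, and use their images under $M_r$ as the sets $L_k$. The resulting bubbles are $\eps$-dense in their discs; for $q>Q$ this is automatic. By part (1), they lie in these discs.

\subsubsection*{Part (3)}
Take $D'\in(D_*,D)$ and two short crossing arcs of the boundary circles of $\mathcal D_r(D')$ and $\mathcal D_{r'}(D')$. The maps $M_r$, $M_{r'}$ turn them into horizontal segments $L_1$, $L_2$. For small $\varrho$, the arcs of the two bubbles that follow them must intersect.

These arcs correspond to disjoint compact intervals of $t>0$. For $f_N$, the return map \eqref{eq-return} near $a$ does not depend on $r$. It has one fixed point, which is attracting and is different for different $t$. So the two arcs give disjoint compact sets of periodic points near $a$, and this remains true for $f$ close enough to $f_N$. Hence Lemma~\ref{lem-trans} applies and makes the intersection transversal.

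\subsubsection*{Part (4)}
Take $\delta\in(0,1)$ with $(C_0+4)\delta<D$. Take a profile with $V(Z)\le\delta$ that runs through two short crossing segments near $i\pi/\delta$. Then \eqref{eq-budget} holds, and we conclude as in part (3). \qed

\section{Gluing by almost translations}
In this section we prove Lemma~\ref{lem-glue}. In \cite{BG}, $\mathcal E(f)$ is compared with a simpler torus, glued from the same annuli, by a quasiconformal map. We use the same idea. To get a small error, we confine the dilatation to thin collars.

\subsection{The torus as a chain of strips}\label{sec-strips}
We keep the notation of Section~\ref{sec-S}. The annulus between $\gamma$ and $f^q(\gamma)$ consists of $q$ consecutive images of the annulus between $\gamma$ and $f(\gamma)$. The map $H$ extends to its lift by \eqref{eq-H}, and $H\circ G=H+q\tau(F)-p$.

The real line cuts the torus $\mathcal E(f^q)$ into annuli, one for each fixed point of $f^q$, and they are glued by the transition maps between the linearizing coordinates \cite[Sec.~5.2]{G18}. In the coordinate $\varphi_j$, the $j$-th annulus is the quotient of the upper half-plane if $\lambda_j>1$, and of the lower half-plane if $\lambda_j<1$. In both cases the function $\log\varphi_j/\log\lambda_j$ takes this half-plane to the strip
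$$
\Pi_j=\{0\le\Im\zeta\le h_j\}.
$$
Real points $x>x_j$ go to $\theta_j(x)$, and real points $x<x_j$ go to $\theta_j(x)+ih_j$.

So the universal cover of the torus is the chain of strips $\Pi_j$, $j\in\bbZ$, in which a point $\theta$ on the bottom of $\Pi_j$ is glued to the point $\xi_j(\theta)+ih_{j+1}$ on the top of $\Pi_{j+1}$. Here $\xi_j=\theta_{j+1}\circ\theta_j^{-1}$, with both functions restricted to $(x_j,x_{j+1})$. The map $H/(q\tau(F)-p)$ identifies the chain with $\bbC$. It turns the shift by $1$ in all strips into the translation by $1$, and the shift $\Pi_j\to\Pi_{j+k}$ into the translation by $-\sigma(F)$.

Now glue the same strips by the translations $\theta\mapsto\theta+c_j$. This \emph{flat chain} is identified with $\bbC$ by the maps $\zeta\mapsto\zeta+e_j$ on $\Pi_j$, where $e_{j+1}=e_j-c_j-ih_{j+1}$. The same two shifts become the translations by $1$ and $-S(F)$.

\subsection{The derivatives of the gluing maps}
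Put $L=e^{2D}$. We claim that $1/L\le\xi_j'\le L$. Suppose that $x_j$ repels; the other case is symmetric. Let $I\subset(x_j,x_{j+1})$ be a fundamental interval of $G$. Its images on the circle under the iterates of $f$ have disjoint interiors, so $\osc_I\log(G^m)'\le D$ for all $m\ge 0$. Since $\theta_{j+1}'=(\theta_{j+1}'\circ G^m)\,(G^m)'$, we have
$$
\osc\log\xi_j'\le\osc_I\log|\theta_j'|+D+\osc_{G^m(I)}\log|\theta_{j+1}'|.
$$
Let $m\to\infty$, and then let $I$ tend to $x_j$. The right-hand side tends to $|\log\lambda_j|+D+|\log\lambda_{j+1}|$, which is less than $2D$ by \eqref{eq-mult}. The mean value of $\xi_j'$ is $1$, and the claim follows.

\subsection{The length--area estimate}
Put $\eta_j(\theta)=\xi_j^{-1}(\theta+c_j)$, so that $|\eta_j-\id|\le d_j$. By \eqref{eq-mult}, $d_j\le1/D<h_j$. Define a self-map $\Phi$ of $\Pi_j$ by
$$
\Phi(\theta+iy)=\theta+iy+(1-y/d_j)(\eta_j(\theta)-\theta)\quad\text{for }0\le y<d_j,
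$$
and as the identity for $y\ge d_j$. These maps form a homeomorphism from the flat chain to the original one, and it commutes with both shifts. In the collar $0<y<d_j$, its Jacobian matrix is $\left(\begin{smallmatrix}A&B\\0&1\end{smallmatrix}\right)$ with $1/L\le A\le L$ and $|B|\le1$. So its dilatation there is $K\le(A^2+B^2+1)/A\le3L$.

Write $\sigma=\sigma(F)$, $S=S(F)$, $\Delta=\Delta(F)$. We have obtained a map
$$
\Phi\colon\bbC/(\bbZ+S\bbZ)\to\bbC/(\bbZ+\sigma\bbZ)
$$
that respects the generators. The first torus has area $\Im S$ and the collars have total area $\Delta$. So the mean value of $K$ satisfies $\overline K\le1+3L\Delta/\Im S$.

Take coprime integers $l,m$. The image of any closed geodesic of class $l+mS$ has length at least $|l+m\sigma|$. The derivative of $\Phi$ along these geodesics is at most $(K\operatorname{Jac}\Phi)^{1/2}$ in absolute value. Integrating over the torus and applying the Cauchy--Schwarz inequality, we get
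$$
\frac{|l+m\sigma|^2}{\Im\sigma}\le\overline K\,\frac{|l+mS|^2}{\Im S}.
$$
The supremum of the ratio of these two quadratic forms is $e^d$, where $d$ is the hyperbolic distance between $\sigma$ and $S$. Hence $e^d\le\overline K$, and
$$
|\sigma-S|\le(e^d-1)\Im S\le3L\Delta.
$$
This proves Lemma~\ref{lem-glue}.

\section{Diffeomorphisms with prescribed profiles}
In this section we prove Lemma~\ref{lem-surgery}. For a single map, multipliers and transition maps are prescribed in \cite[Sec.~6]{G18}. Here we have to control them for a whole interval of parameters.

\subsection{A contraction of the line}

\begin{proposition}\label{prop-local}
Let $Z=X+iY$ be a profile. There are constants $0<\mu_1<\mu_2<1$ and, for large $N$, smooth diffeomorphisms $g=g_N$ of $\bbR$ such that:
\begin{enumerate}
\item $\mu_1\le g'\le\mu_2$, $g(0)=0$, and $g(x)=e^{-\delta}x$ for $|x|\ge e^{\delta-N}$;
\item $\var\log g'\le2V(Z)+O(1/N)$;
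\item for $|t|\le1/N$, the multiplier $\lambda_t$ and the time function $\theta_t$ of the unique fixed point of $g+t$ satisfy
\begin{align}
\pi/|\log\lambda_t|&=Y(s_N(t))+o(1),\label{eq-lambda}\\
\theta_t(x)&=-\tfrac1\delta\log|x|-\tfrac12X(s_N(t))\sgn x+\mathrm{const}+o(1).\label{eq-theta}
\end{align}
\end{enumerate}
The constant in \eqref{eq-theta} does not depend on $x$. The estimates are uniform in $t$, in $x$ from a compact subset of $\bbR\setminus\{0\}$, and over smooth compact families of profiles.
\end{proposition}

\begin{proof}
\textbf{Construction.} Put
$$
T_\pm(u)=\frac N\pi\int_0^{u/N}Y(s)\,ds\pm\frac12X(u/N),\qquad T(\pm e^{-u})=T_\pm(u).
$$
Fix the sign and let $\rho=T'_\pm=Y(u/N)/\pi\pm X'(u/N)/(2N)$. For large $N$, the function $\rho$ lies between two positive constants, $\rho'=O(N^{-1})$, and $\rho''=O(N^{-2})$. Define $\Lambda(u)>0$ by $T_\pm(u+\Lambda(u))=T_\pm(u)+1$, and put
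$$
g(\pm e^{-u})=\pm e^{-u-\Lambda(u)},\qquad g(0)=0.
$$
Thus $T\circ g=T+1$. For $u\le N$ we have $T_\pm(u)=u/\delta$, so $\Lambda=\delta$ for $u\le N-\delta$. For $u\ge2N$ we have $\Lambda=\pi/Y(2)$ for both signs. So $g$ is linear near $0$, and it is smooth on $\bbR$.

\textbf{Derivatives.} The definition of $\Lambda$ gives $\Lambda=1/\rho+O(N^{-1})$ and $1+\Lambda'=\rho(u)/\rho(u+\Lambda)$. Therefore $\Lambda'=-\rho'/\rho^2+O(N^{-2})$, and
$$
\bigl(\log(1+\Lambda')\bigr)'=(\log\rho)'(u)-(\log\rho)'(u+\Lambda)\,(1+\Lambda')=O(N^{-2}).
$$
At $x=\pm e^{-u}$ we have $\log g'=-\Lambda+\log(1+\Lambda')$. So
\begin{equation}\label{eq-g'}
\log g'=-\frac\pi{Y(u/N)}+O(N^{-1}),\qquad \frac d{du}\log g'=-\frac1N\Bigl(\frac\pi Y\Bigr)'(u/N)+O(N^{-2}).
\end{equation}
The first formula completes the proof of (1). Integrating the second one over $[N-\delta,2N]$, for both signs, we get (2). It also gives $g''(x)=O(1/(N|x|))$.

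For $t=0$, the function $T(x)-\frac12X(2)\sgn x$ is a time function: it has the right form near $0$, and it increases by $1$ under $g$. So (3) holds for $t=0$.

\textbf{The scale $|t|$.} It is enough to prove (3) along sequences $N\to\infty$, $t=t_N\neq0$, such that $\sgn t$ is constant and $Z(s_N(t))$ has a limit $X_*+iY_*$. The profile may vary with $N$ within a compact family. Put
$$
\mu=e^{-\pi/Y_*},\qquad A_N=\frac N\pi\int_0^{s_N(t)}Y(s)\,ds.
$$
In the coordinate $y=x/|t|$, the map $g+t$ tends to $y\mapsto\mu y+\sgn t$ by \eqref{eq-g'}. The convergence is locally uniform on $\bbR$, and it is $C^2$ on compact subsets of $\bbR\setminus\{0\}$. The fixed point $y_*=\sgn t/(1-\mu)$ of the limit map is not zero. So $\lambda_t\to\mu$, which is \eqref{eq-lambda}. Also, the normalized linearizing coordinates tend to $y-y_*$ near $y_*$, and hence locally uniformly on $\bbR$ by the functional equation. So we can normalize $\theta_t$ in such a way that
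$$
\theta_t(|t|y)-A_N\to-\frac{Y_*}\pi\log|y-y_*|.
$$
On the other hand, the definition of $T$ gives
$$
T(|t|y)-A_N\to-\frac{Y_*}\pi\log|y|+\frac{X_*}2\sgn y.
$$
Put $E(x)=\theta_t(x)-T(x)+\frac12X_*\sgn x$. Then, locally uniformly in $y\ne0,y_*$,
\begin{equation}\label{eq-E}
E(|t|y)\to-\frac{Y_*}\pi\log\Bigl|1-\frac{y_*}y\Bigr|.
\end{equation}

\textbf{From the scale $|t|$ to the scale $1$.} Let $K$ be a large constant. For $|x|\ge K|t|$ we have
\begin{equation}\label{eq-geom}
\frac{\mu_1}2\le\frac{g(x)+t}x\le\frac{1+\mu_2}2<1.
\end{equation}
Since $T'(x)=O(1/|x|)$, for such $x$ we get
$$
E(g(x)+t)-E(x)=T(g(x))-T(g(x)+t)=O(|t|/|x|).
$$
Take $x$ in a fixed compact subset of $\bbR\setminus\{0\}$. By \eqref{eq-geom}, for large $N$ its orbit under $g+t$ decreases geometrically in absolute value until it enters the set $\{K|t|\le|x|\le2K|t|/\mu_1\}$. The total change of $E$ on the way is $O(1/K)$. On that set, $E=O(1/K)+o(1)$ by \eqref{eq-E}. The constants in $O(\cdot)$ depend neither on $N$ nor on $K$. As $K$ is arbitrary, $E\to0$ uniformly on our compact set. There $T(x)=-\frac1\delta\log|x|$ for large $N$, and \eqref{eq-theta} follows.
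\end{proof}

\subsection{Proof of Lemma \ref{lem-surgery}}
Consider a marked pair $(a,b)$ with profile $X+iY$. Let $g$ and $\tilde g$ be the maps from Proposition~\ref{prop-local} for the profiles $X+iY$ and $-X+iY$. For small $x$, put
$$
F_N(a+x)=F_0(a)+g(x),\qquad F_N(b+x)=F_0(b)+\tilde g^{-1}(x).
$$
Do this for all pairs, and put $f_N=f_0$ elsewhere. Assertions (a) and (b) follow from parts (1) and (2) of the proposition. Smooth dependence on parameters is clear from the construction.

Let us prove (c). We write $X,Y$ for the values of these functions at $s_N(t)=s_N(-t)$. By \eqref{eq-return}, the return maps of $f_N+\omega^*+t/q$ near $a$ and $b$ are $g+t$ and $\tilde g^{-1}+t$ in the coordinate $x$. Each of them has exactly one fixed point, which is hyperbolic and tends to $0$. Since $F_N+\omega^*+t/q\to F_0+\omega^*$ uniformly, every cycle passes near $a$ or $b$. So for large $N$ there are exactly two cycles.

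The inverse of $\tilde g^{-1}+t$ becomes $\tilde g-t$ in the coordinate $x-t$. Hence by \eqref{eq-lambda}, all $2q$ numbers $h_j$ equal $Y+o(1)$. By \eqref{eq-theta} applied to $\tilde g$, the time function of $\tilde g^{-1}+t$ is
$$
-\tilde\theta_{-t}(x-t)=\tfrac1\delta\log|x|-\tfrac12X\sgn x+\mathrm{const}+o(1).
$$
The time functions $\theta_j^0$ of $F_0+\omega^*$ near $a$ and $b$ are $-\frac1\delta\log|x|$ and $\frac1\delta\log|x|$. So near both points, after normalization,
\begin{equation}\label{eq-jump}
\theta_j=\theta_j^0+X/2+o(1)\ \text{ on the left},\qquad \theta_j=\theta_j^0-X/2+o(1)\ \text{ on the right}.
\end{equation}
Time functions are carried by the dynamics to the rest of the basin and to the other points of the cycle. On a compact set this takes a bounded number of iterates, and these iterates and their inverses converge uniformly. So \eqref{eq-jump} holds for all $j$, uniformly on compact subsets of the two intervals adjacent to the $j$-th periodic point of $F_0+\omega^*$.

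Thus each difference $\theta_{j+1}-\theta_j$ equals $\theta_{j+1}^0-\theta_j^0+X+o(1)$ on a fixed segment that contains fundamental intervals of both maps. So each of the $2q$ numbers $c_j$ changes by $X+o(1)$, and each $d_j$ changes by $o(1)$. This proves (c). \qed

\section{Proof of Lemma \ref{lem-base}}

\subsection{Part (A): a narrow bump}
Fix a smooth function $v_1$ on $\bbR$ that equals $-1$ outside a compact set, satisfies $|v_1'|\le1$, and has exactly two zeros. We require that the distance between the zeros is at least $1$, and that $v_1$ is affine near them, with slopes $1$ and $-1$. Put $C_0=\var v_1'$.

For small $\ell>0$, consider the vector field $v(x)=\ell v_1(\delta x/\ell)$. Its zeros $b<a$ satisfy $a-b>\ell$, $v'(b)=\delta$ and $v'(a)=-\delta$. Let $P^s$ be its flow and $P=P^1$. Since $\log P'=\int_0^1v'\circ P^s\,ds$, we have $|\log P'|\le\delta$ and $\var\log P'\le C_0\delta$. The map $P$ is affine near $a$ and $b$, and $P(x)=x-\ell$ outside a segment $J\ni0$ of length $O(\ell)$. Here $\delta$ and $Q$ are fixed, and $\ell\to0$. Define
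$$
F_0=P+\ell\ \text{ on }[-1/2,1/2],\qquad F_0(x+1)=F_0(x)+1.
$$
Then $f_0$ is the identity outside $J$, $D_{f_0}\le C_0\delta$, and $(a,b)$ is a marked pair.

For $r=p/q\in\mathcal R_Q$, put $\omega_r^0=(p-\ell)/q$. Let $x\in A_q=[-\frac2{3q},\frac2{3q}]$. The first $q$ images of $x$ under $F_0+\omega_r^0$ are
\begin{equation}\label{eq-orbit}
P(x)+kp/q+\ell(1-k/q),\qquad k=1,\dots,q,
\end{equation}
because for small $\ell$ those with $k<q$ stay away from $J+\bbZ$. So $G=(F_0+\omega_r^0)^q-p$ coincides with $P$ on $A_q$. The images of $A_q$ under $(f_0+\omega_r^0)^k$, $0\le k<q$, cover the circle. Hence the only cycles are those of $a$ and $b$, they are simple, and $\omega_r^0$ is adapted.

Push the field $v$ forward from $A_q$ by these iterates. On the overlaps all the resulting fields equal $-\ell$. So they define a smooth field $\tilde v$ on the circle, whose time-one map is $G$. This field is affine near its zeros. Therefore $\theta_j'=1/\tilde v$ near $x_j$, and by invariance on the whole punctured basin. Thus all differences $\theta_{j+1}-\theta_j$ are constant, and $\Delta(F_0+\omega^0_r)=0$. This proves (A) with $\omega^*_r=\omega_r^0$.

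\subsection{Part (B): separating the rationals}
We perturb the map $f_0$ just constructed to a map $f_1$ that satisfies (B).

Let $O_r$ be the cycle of $b$ under $f_0+\omega_r^0$, with the point $b$ removed. The sets $O_r$, $r\in\mathcal R_Q$, are pairwise distinct. Indeed, $O_{p/q}$ has $q-1$ points. For $q>1$, it contains $b+p/q+\ell(1-1/q)$, and by \eqref{eq-orbit} no other $O_{p'/q}$ does if $\ell$ is small.

Next, $O=\bigcup O_r$ does not meet the cycle of $a$ under any $f_0+\omega_{r'}^0$. For small $\ell$, a common point would give $a-b=\ell(k'/q'-k/q)$ by \eqref{eq-orbit}, which contradicts $a-b>\ell$.

So there is a smooth function $\psi$ on the circle that vanishes near $J$ and near all these cycles of $a$, is constant near each point of $O$, and takes rationally independent values at the points of $O$. The sums $m_r=\sum_{x\in O_r}\psi(x)$ are pairwise distinct. Put $F_1=F_0+\eta\psi$ with small $\eta>0$. For $r=p/q\in\mathcal R_Q$ and small $t$,
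\begin{equation}\label{eq-affine}
(F_1+\omega_r^0+t/q)^q(x)-p=
\begin{cases}
a+e^{-\delta}(x-a)+t&\text{near }a,\\
b+e^{\delta}(x-b)+t+\eta m_r&\text{near }b.
\end{cases}
\end{equation}
Choose distinct numbers $t_r\in(0,\eta^2)$, and put
$$
\omega_r^*=\omega_r^0+\frac{t_r}q,\qquad a_r=a+\frac{t_r}{1-e^{-\delta}},\qquad b_r=b-\frac{t_r+\eta m_r}{e^\delta-1}.
$$
For small $\eta$, the pairs $(a_r,b_r)$ are disjoint marked pairs for $f_1$, and $D_{f_1}\le C_0+1$.

By monotonicity in $\omega$, a given point is periodic with a given rotation number for only one parameter. Take $r''=p''/q''\in\mathcal R_Q$ and write $\omega=\omega^0_{r''}+t/q''$. By \eqref{eq-affine}, the point $a_r$ is periodic with rotation number $r''$ exactly for $t=t_r$, and the point $b_{r'}$ exactly for $t=t_{r'}+\eta(m_{r'}-m_{r''})$. For small $\eta$, these two values agree only if $r''=r'$ and $r=r'$. This proves (iii).

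The cycles just found are close to the cycles of $a$ and $b$ under $f_0+\omega^0_{r''}$, so they are simple. Any cycle of $f_1+\omega$ of period $q\le Q$ is $O(\ell)$-close to an orbit of a rotation of order $q$. So it has at most one point in $J$. On $J$ we have $|\log f_1'|\le\delta$, and outside $J$ we have $|\log f_1'|<\delta/Q$ for small $\eta$. This proves (ii).

Finally, $F_1+\omega_r^*\to F_0+\omega_r^0$ in $C^2$ as $\eta\to0$. So $f_1+\omega_r^*$ has exactly two cycles, namely those of $a_r$ and $b_r$, and $\Delta(F_1+\omega_r^*)\to0$. This proves (i). \qed

\appendix
\section{Independence of the derivatives of complex rotation numbers}

Here we prove Lemma~\ref{lem-trans}. Let $H_\omega$ be the map \eqref{eq-H} for $F+\omega$, and put $K_\omega=(H_\omega')^2$, where the prime is the derivative in $z$. Let $\gamma_j$ be the loop $\gamma$ for $f+\omega_j$. We use the following formula from \cite[Appendix A]{G18}, which follows a computation in \cite{Ris}: for $\omega$ near $\omega_j$,
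\begin{equation}\label{eq-der}
\frac d{d\eps}\Big|_{\eps=0}\tau(F+\eps g+\omega)=\int_{\gamma_j}\frac{g}{f'}K_\omega\,dz.
\end{equation}

It suffices to show that the differential at $g=0$ of the map
$$
g\mapsto\bigl(\tau(F+g+\omega_j),\ \partial_\omega\tau(F+g+\omega_j)\bigr)_{j=1}^n\in\bbC^{2n}
$$
is onto. Indeed, the restriction of this map to a suitable finite-dimensional space of real trigonometric polynomials is then open at $0$. So we can keep the values and put the derivatives in general position.

Suppose that the differential is not onto. By \eqref{eq-der}, there are complex numbers $\alpha_j,\beta_j$, not all zero, such that for all real trigonometric polynomials $g$,
\begin{equation}\label{eq-rel}
\Re\sum_j\int_{\gamma_j}g\,k_j\,dz=0,\qquad k_j=\frac{\alpha_jK_\omega+\beta_j\partial_\omega K_\omega}{f'}\Big|_{\omega=\omega_j}.
\end{equation}
We may assume that $(\alpha_1,\beta_1)\ne(0,0)$. Let $x_0$ be an attracting periodic point of $f+\omega_1$ that is not periodic for the other maps. We will show that $k_1(x_0-iy)$ is both bounded and unbounded as $y\to+0$.

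\textbf{It is bounded.} As in Section~\ref{sec-strips}, the dynamics extends $H_\omega$ to a neighborhood of each real non-periodic point, to lower half-discs at the attracting periodic points, and to upper half-discs at the repelling ones. So $k_j$ is holomorphic on this set for $\omega=\omega_j$. We may replace $\gamma_j$ by a contour made of real segments and arbitrarily small semicircles around the periodic points.

Put $k_j^*(z)=\overline{k_j(\bar z)}$. Then \eqref{eq-rel} reads
\begin{equation}\label{eq-rel2}
\sum_j\Bigl(\int_{\gamma_j}g\,k_j\,dz+\int_{\bar\gamma_j}g\,k_j^*\,dz\Bigr)=0,
\end{equation}
and by linearity this holds for complex trigonometric polynomials. Let $\zeta=x_0-iy$, and take semicircles of radius less than $y/2$. The function $g(z)=\cot\pi(z-\zeta)$ is a uniform limit of trigonometric polynomials on $\{|\Im z|\le y/2\}$, so it satisfies \eqref{eq-rel2}.

Now move all contours to fixed positions that do not depend on $y$ and avoid $x_0$. All functions $k_j,k_j^*$ other than $k_1$ are holomorphic in an upper half-disc at $x_0$. So their contours can be pushed over $x_0$ without crossing $\zeta$. The contour for $k_1$ is pushed down. It crosses $\zeta$ and picks up the residue term $\pm2i\,k_1(\zeta)$. The integrals over the fixed contours stay bounded as $y\to0$. Hence so does $k_1(\zeta)$.

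\textbf{It is unbounded.} For $\omega$ near $\omega_1$, let $x_0(\omega)$ be the continuation of $x_0$, with multiplier $\lambda$ and linearizing coordinate $\varphi$. Since the iterates of $F+\omega$ have positive derivative in $\omega$, we have $\dot x_0=dx_0/d\omega\ne0$. By Section~\ref{sec-strips}, in the lower half-disc
$$
K_\omega=\Bigl(\frac{\varphi'}\varphi\Bigr)^2P_\omega\Bigl(\frac{\log\varphi}{\log\lambda}\Bigr).
$$
Here $P_\omega$ is holomorphic, $1$-periodic and free of zeros in a neighborhood of the corresponding closed strip, and it is analytic in $\omega$. So $|K_\omega(x_0-iy)|\ge cy^{-2}$ with $c>0$. In particular, $k_1$ is unbounded if $\beta_1=0$.

The same formula shows that the derivative of $K_\omega(x_0(\omega)-iy)$ in $\omega$ is $O(y^{-2}|\log y|)$. In other words, at the point $x_0-iy$,
$$
\partial_\omega K_\omega=-\dot x_0\,\partial_zK_\omega+O(y^{-2}|\log y|).
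$$
If $\beta_1\neq0$ and $k_1$ is bounded, this gives $\partial_zK_\omega=O(y^{-2}|\log y|)$. Integrating in $y$, we get $K_\omega=O(y^{-1}|\log y|)$, which contradicts the lower bound. So $k_1$ is unbounded in both cases, and Lemma~\ref{lem-trans} is proved. \qed

\end{document}
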